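# Investigation of the annealed disordered Ising systems by a convergent expansion about the molecular field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $M$-component annealed Ising alloy with summable pair interactions of arbitrary range. The mean field, Gaussian field and two-tail approximations for this model all come from one perturbation series about the molecular field. For clustering interactions we prove that this series converges to the exact thermodynamic potential whenever the Boltzmann factor of one pure state is at least 16 times the sum of the others. The constant does not depend on the temperature, the range, the dimension or $M$. We also obtain exact bounds on the binodal and the spinodal. For metric mixing energies we determine, up to its boundary, the set of chemical potentials at which separation is possible.

## 1. Introduction

This paper concerns an Ising magnet built from several sorts of ions that are free to exchange positions. The model describes magnetic and non-magnetic alloys and multicomponent lattice gases.

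S.I. Sorokov, R.R. Levitskii and T.M. Verkholyak [1] derived its thermodynamic potential and correlation functions in the mean field (MFA), Gaussian field (GFA) and two-tail (TTA) approximations. They computed binodals and spinodals in special cases. These approximations are truncations or partial resummations of the linked-cluster series of G. Horwitz, H.B. Callen and F. Englert [2]. Convergence of the series was not examined in [1].

Exact results at all temperatures are of two kinds. The first kind extends the theorem of T.D. Lee and C.N. Yang [3]; see D. Ruelle [4], E.H. Lieb and A.D. Sokal [5], and Y. Sun [6]. The Lee–Yang property requires special single-site weights, which an alloy with arbitrary chemical potentials does not have. For such systems the zeros have been located at low temperature by contour methods [7].

The second kind uses cluster expansions. Let $y_a$ be the Boltzmann factor per site of the crystal in the pure state $a$, and put

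$$r=\sum_{a\ne0}y_a/y_0 .$$

For a lattice gas with one sort of particles and pair attraction $U$, the tree-graph bound of A. Procacci and S. Yuhjtman [8] gives convergence for

$$r<\frac1{e(1+\hat C)},\qquad \hat C=\sum_j\big(1-e^{-|U_{ij}|}\big).$$

D. Ueltschi [9] states the bound in a form that covers mixtures. The quantity $\hat C$ is unbounded as the range grows and the temperature falls, which is the regime of interest in [1]. The field required in A. Barvinok's recent criterion [10] also grows with the interaction.

Here we remove this dependence. For clustering alloys, $r<2/15$ excludes the binodal and the spinodal, and $r\le1/16$ ensures convergence of the series about a self-consistent molecular field (Theorem 2). The new ingredient is a counting lemma for random directed graphs. For metric mixing energies, a short reduction to the Lee–Yang theorem gives the condition $r<1$, which we show to be optimal (Theorems 3 and 4).

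## 2. Description of the model

We label the sites of a Bravais lattice by $\mathbb Z^d$. An ion of sort $\alpha=1,\dots,M$ with spin $S$ is in the state $a=(\alpha,S)$. The set $\mathcal A$ of states is finite, and $S=0$ for a non-magnetic ion. As in [1], the factor $-\beta$ is absorbed into the parameters:

$$\mathcal H=\sum_i g(a_i)+\sum_{i<j}u_{ij}(a_i,a_j),\tag{2.1}$$

$$g(\alpha,S)=\varepsilon_\alpha+h_\alpha S,\qquad u_{ij}\big((\alpha,S),(\alpha',S')\big)=V_{\alpha\alpha'}(i-j)+\mathcal I_{\alpha\alpha'}(i-j)SS'.$$

The matrices $V$ and $\mathcal I$ are symmetric, even in $i-j$ and absolutely summable. Sums over $j$ omit $j=i$. The pure-state factors and the mixing energies are

$$y_a=\exp\Big[g(a)+\tfrac12\sum_ju_{ij}(a,a)\Big],\qquad W_{ij}(a,b)=\tfrac12\big[u_{ij}(a,a)+u_{ij}(b,b)\big]-u_{ij}(a,b).\tag{2.2}$$

We consider two classes of alloys. Neither condition depends on the temperature.

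- The alloy is **clustering** if every matrix $u_{ij}$ is positive semidefinite on vectors with zero sum. This holds if $V$ has that property and $\mathcal I$ is positive semidefinite.
- The alloy is **metric** if every $W_{ij}$ is nonnegative and satisfies the triangle inequality.

Fix a trial probability vector $c^0$ on $\mathcal A$, and let $\delta_a$ be the unit vectors. The molecular-field weights and the fluctuation part of the interaction are

$$\zeta_a=\exp\Big[g(a)+\sum_j\big(\delta_a\!\cdot u_{ij}c^0-\tfrac12c^0\!\cdot u_{ij}c^0\big)\Big],\qquad U_{ij}(a,b)=(\delta_a-c^0)\cdot u_{ij}(\delta_b-c^0).\tag{2.3}$$

For a finite set $\Lambda$ put

$$Z_\Lambda(t)=\sum_{(a_i)\in\mathcal A^\Lambda}\ \prod_{i\in\Lambda}\zeta_{ia_i}\ \exp\Big[t\sum_{i<j\in\Lambda}U_{ij}(a_i,a_j)\Big].\tag{2.4}$$

For $\zeta_{ia}=\zeta_a$ and $t=1$ this is the partition function of (2.1) with molecular-field boundary conditions. Hence the thermodynamic potential is $-\beta\Omega/N=p(1)$, where

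$$p(t)=\lim_\Lambda|\Lambda|^{-1}\ln Z_\Lambda(t)\sim\sum_{n\ge0}p_nt^n.\tag{2.5}$$

The formal series on the right is the linked-cluster series. Suppose that $c^0$ solves the molecular-field equation

$$c^0_a=\zeta_a\Big/\sum_b\zeta_b.\tag{2.6}$$

Then $p_0=\ln\sum_a\zeta_a$ is the MFA potential and $p_1=0$. The next term,

$$p_2=\tfrac14\sum_j\sum_{a,b}c^0_ac^0_b\,U_{ij}(a,b)^2,$$

is the lowest two-tail diagram, common to GFA and TTA.

### 2.1. Binodal and spinodal

Call a point of the phase diagram **regular**, with margin $s_0\in(0,1)$, if $Z_\Lambda(1)\ne0$ for all $\Lambda$ whenever $\zeta_{ia}=\zeta_a(1+s_{ia})$ with complex $|s_{ia}|\le s_0$.

**Lemma 1.** At a regular point $\Omega$ is analytic in the chemical potentials and fields. All translation-invariant Gibbs states have the same concentrations and magnetizations. For real functions with $|f|,|f_j|\le1$, uniformly in $\Lambda$,

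$$\sum_{j\in\Lambda}\big|\langle f(a_i)f_j(a_j)\rangle^c\big|\le1+s_0^{-2},\tag{2.7}$$

where the term $j=i$ is included. Thus a regular point lies on neither the binodal nor the spinodal.

*Proof.* For site-independent $s_a$, the functions $|\Lambda|^{-1}\ln Z_\Lambda(1)$ are holomorphic in the polydisc and their real parts are uniformly bounded above. They converge for real $s_a$. By the Borel–Carathéodory and Vitali theorems the limit is holomorphic. The populations of any translation-invariant Gibbs state form a subgradient of the convex function $g\mapsto p(1)$ [11], so they are unique.

Now multiply the weights at all sites $j\ne i$ by $1+sf_j(a_j)$, with $|s|\le s_0$. Regularity gives $1+s'\langle f(a_i)\rangle_s\ne0$ for $|s'|\le s_0$. Therefore $|\langle f(a_i)\rangle_s|\le1/s_0$. Cauchy's estimate for the derivative at $s=0$ gives

$$\Big|\sum_{j\ne i}\langle f(a_i)f_j(a_j)\rangle^c\Big|\le s_0^{-2}.$$

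The signs of the $f_j$ are arbitrary, and the term $j=i$ is at most 1. ∎

### 2.2. Convergence of the expansion

Let every site $i$ send arrows to a random finite list $L_i$ of distinct other sites. Assume that the lists of displacements $L_i-i$ are independent and identically distributed. Call a finite set $X$ a **closed cluster** if no arrow leaves $X$ and the arrows inside $X$, with directions ignored, connect it. Arrows may enter $X$ from outside.

**Lemma 2.** For every distribution of the lists,

$$\sum_{X\ni0}6^{-|X|}\,\mathbb P(X\text{ is a closed cluster})\le\tfrac14.\tag{2.8}$$

*Proof.* Translation invariance gives, for every site $i$ and every $k\ge 1$,

$$\sum_j\mathbb P(\text{the }k\text{-th entry of }L_j\text{ is }i)=\mathbb P(|L_0|\ge k)\le1.\tag{2.9}$$

This is an instance of the mass-transport principle [12].

*Moves.* Let $P$ be a finite set with numbered sites, and let $j\notin P$. Denote by $F(j,P)$ the set of sites reachable from $j$ along arrows without entering $P$, including $j$ itself. If $L_j$ meets $P$, let $l(j)$ be the number, in $P$, of the first entry of $L_j$ that lies in $P$.

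A *move* from a pair $(P,l)$ consists in choosing $j\notin P$ with $l(j)\ge l$ and $F(j,P)$ finite. It leads to the pair $(P\cup F(j,P),\,l(j))$. The new sites are numbered after the old ones, in lexicographic order. If the first entry of $L_j$ in $P$ occupies position $k$ of the list, then

$$|F(j,P)|\ge k,\tag{2.10}$$

because $F(j,P)$ contains $j$ and the $k-1$ earlier entries.

*Every closed cluster $X\ni0$ is reached by moves from $(F(0,\emptyset),1)$.* At each stage $P\subset X$, and no arrow leaves $P$. If $P\ne X$, connectedness gives an arrow from $X\setminus P$ into $P$. Among the sites of $X\setminus P$ that send such an arrow, choose $j$ with the least $l(j)$.

After this move, consider any remaining site of $X$ whose list meets the enlarged set. Its first entry in that set is either a new site, with number greater than $|P|$, or its former first entry in $P$, with number at least $l(j)$. So the next choice is again a legal move, and the process ends at $X$.

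*Counting moves.* Let $H_m(P,l)$ be the expected sum, over all sequences of at most $m$ moves from $(P,l)$, of $6^{-(\text{number of added sites})}$. The empty sequence is included. We claim that

$$H_m(P,l)\le\theta^{\,n},\qquad\theta=\tfrac32,\quad n=|P|-l+1.\tag{2.11}$$

This is clear for $m=0$. For the induction step, fix the first move $j$, its position $k$, its number $l'=l(j)$ and the set $F=F(j,P)$. This event depends only on the lists of the sites in $F$. Later moves depend only on lists outside $P\cup F$, so they are independent of it. By the induction hypothesis and (2.10), the first move and its continuations have conditional expected weight at most

$$6^{-|F|}\theta^{|P|+|F|-l'+1}\le4^{-k}\theta^{|P|-l'+1}.$$

Summing over $F$, and over $j$ by (2.9), we get

$$H_{m+1}(P,l)\le1+\sum_{k\ge1}4^{-k}\sum_{s=1}^n\theta^s=1+\tfrac13\cdot3(\theta^n-1)=\theta^n.$$

Finally, condition on $F=F(0,\emptyset)$ and let $m\to\infty$. The left side of (2.8) is at most $\mathbb E\big[(\theta/6)^{|F|}\big]\le\frac14$. ∎

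Choose numbers $\eta_a\in[0,1]$ and $w_{ij}(a)=w_{ji}(a)\ge0$, the latter depending only on $i-j$, such that

$$|U_{ij}(a,b)|\le\eta_a\eta_b\big[w_{ij}(a)+w_{ij}(b)\big],\qquad E_a:=\sum_jw_{ij}(a)<\infty.\tag{2.12}$$

Let $\mathcal A_0\subset\mathcal A$ be a nonempty set containing all states with $\eta_a<1$.

**Theorem 1.**

(a) Let complex weights satisfy $\sum_{a\in\mathcal A_0}\zeta_{ia}=1$ and $|\zeta_{ia}|\le\bar\zeta_a$ at every site. Let $\tau>0$ satisfy

$$\kappa:=\sum_a\bar\zeta_a\eta_ae^{\tau E_a}\le\tfrac2{15}.$$

Then, for all complex $|t|\le\tau$ and all $i\in\Lambda$, we have $Z_\Lambda(t)\neq0$ and $|Z_\Lambda/Z_{\Lambda\setminus i}-1|\le\frac15$.

(b) Suppose that for some $0<\rho<1$ the weights (2.3) satisfy

$$\sum_a\zeta_a\eta_ae^{E_a}\le\tfrac2{15}\,\rho\sum_{a\in\mathcal A_0}\zeta_a.\tag{2.13}$$

Then the point is regular with $s_0=(1-\rho)/(1+\rho)$, and

$$\Big|-\frac{\beta\Omega}N-\sum_{k=0}^np_k\Big|\le\frac{\ln(5/4)}{\tau-1}\,\tau^{-n},\qquad\tau=1+\frac{\ln(1/\rho)}{\max_aE_a}.\tag{2.14}$$

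*Proof.* (a) Write $e^{tU_{ij}}=1+f_{ij}$, expand the product and collect connected components. This gives

$$Z_\Lambda=\sum_{\{X_k\}}\prod_k\Phi(X_k),$$

where the sum runs over families of disjoint nonempty subsets of $\Lambda$. Here $\Phi(\{i\})=\sum_{a\notin\mathcal A_0}\zeta_{ia}$, and for $|X|\ge2$

$$\Phi(X)=\sum_{(a_i)}\prod_{i\in X}\zeta_{ia_i}\sum_{G}\prod_{ij\in G}f_{ij},$$

with $G$ running over connected graphs on $X$.

Put $v_{ij}=\tau[w_{ij}(a_i)+w_{ij}(a_j)]$. By (2.12) and convexity of the exponential,

$$|f_{ij}|\le\eta_{a_i}\eta_{a_j}(e^{v_{ij}}-1).$$

Every vertex of $G$ meets an edge and $\eta_a\le1$. Hence

$$|\Phi(X)|\le\sum_{(a_i)}\prod_{i\in X}\bar\zeta_{a_i}\eta_{a_i}\sum_G\prod_{ij\in G}(e^{v_{ij}}-1).\tag{2.15}$$

This also holds for $|X|=1$, since $\eta_a=1$ outside $\mathcal A_0$. If $\kappa=0$, all $\Phi(X)$ vanish and we are done.

Otherwise we read (2.15) as a probability, in the spirit of Fortuin and Kasteleyn [13]. Let each site $i$ independently choose a state $a$ with probability $\bar\zeta_a\eta_ae^{\tau E_a}/\kappa$. It then sends an arrow to each $j$ independently, with probability $1-e^{-\tau w_{ij}(a)}$. The lists are almost surely finite because $E_a<\infty$. We order them lexicographically by displacement.

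Given the states, $X$ is a closed cluster with probability

$$\prod_{i\in X,\,j\notin X}e^{-\tau w_{ij}(a_i)}\sum_G\prod_{ij\in G}(1-e^{-v_{ij}})\prod_{ij\notin G}e^{-v_{ij}}
=\prod_{i\in X}e^{-\tau E_{a_i}}\sum_G\prod_{ij\in G}(e^{v_{ij}}-1),$$

where $ij\notin G$ runs over the remaining pairs in $X$. Therefore

$$|\Phi(X)|\le\kappa^{|X|}\,\mathbb P(X\text{ is a closed cluster}).$$

We finish with the Gruber–Kunz argument [14], by induction on $|\Lambda|$. We have

$$Z_\Lambda=Z_{\Lambda\setminus i}+\sum_{i\in X\subset\Lambda}\Phi(X)Z_{\Lambda\setminus X}.$$

The induction hypothesis gives $|Z_{\Lambda\setminus X}/Z_{\Lambda\setminus i}|\le(5/4)^{|X|-1}$. Since $5\kappa/4\le1/6$, Lemma 2 yields

$$|Z_\Lambda/Z_{\Lambda\setminus i}-1|\le\tfrac45\cdot\tfrac14=\tfrac15.$$

(b) Multiply the weights by $1+s_{ia}$, and divide them at each site by their sum over $\mathcal A_0$. Compared with the normalized unperturbed weights, their moduli grow by at most $(1+s_0)/(1-s_0)=1/\rho$. Part (a) with $\tau=1$ gives regularity.

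With the $\tau$ of (2.14) we have $e^{\tau E_a}\le e^{E_a}/\rho$, so (a) applies to the normalized unperturbed weights. Adding the sites one at a time gives

$$\Big||\Lambda|^{-1}\ln Z_\Lambda(t)-\ln\sum_{a\in\mathcal A_0}\zeta_a\Big|\le\ln\tfrac54\qquad(|t|\le\tau).$$

The limit exists for real $t$, so by Vitali's theorem $p(t)$ is holomorphic for $|t|<\tau$. Cauchy's estimate gives $|p_k|\le\tau^{-k}\ln\frac54$ for $k\ge1$, and (2.14) follows. ∎

### 2.3. Clustering alloys

**Theorem 2.** Consider a clustering alloy with any number of components and any range, in any dimension and at any temperature. Fix a state $0$ and let $r=\sum_{a\ne0}y_a/y_0$.

(a) If $r<2/15$, the point is regular, and the series about $c^0=\delta_0$ converges to $-\beta\Omega/N$. One can take $\rho=15r/2$.

(b) If $r\le1/16$, the molecular-field equation (2.6) has a solution about which the series converges to $-\beta\Omega/N$. One can take $\rho=0.99$.

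*Proof.* On vectors with zero sum, $\|v\|^2=\sum_jv\cdot u_{ij}v$ defines a Euclidean seminorm. By (2.2) and (2.3),

$$\zeta_a=y_ae^{-D_a},\qquad D_a:=\tfrac12\sum_jU_{ij}(a,a)=\tfrac12\|\delta_a-c^0\|^2.$$

Each matrix $U_{ij}$ is positive semidefinite, so $U_{ij}(a,b)^2\le U_{ij}(a,a)U_{ij}(b,b)$. Hence (2.12) holds with $w_{ij}(a)=U_{ij}(a,a)/(2\eta_a^2)$, and with $w_{ij}(a)=0$ when $D_a=0$.

Suppose $D_a\le\frac12$ on $\mathcal A_0$. Take $\eta_a^2=2D_a$ there and $\eta_a=1$ elsewhere. Then (2.13) becomes

$$\sum_{a\in\mathcal A_0}\zeta_a\sqrt{2eD_a}+\sum_{a\notin\mathcal A_0}y_a\le\tfrac2{15}\,\rho\sum_{a\in\mathcal A_0}\zeta_a.\tag{2.16}$$

For $\mathcal A_0=\{0\}$ this reads

$$\sqrt{2eD_0}+re^{D_0}\le\tfrac2{15}\rho.\tag{2.17}$$

The choice $c^0=\delta_0$ has $D_0=0$, which proves (a).

For (b), put $\omega=1/24$ and consider the compact convex set of probability vectors with $\|c^0-\delta_0\|\le\omega$. With $x_a=\|\delta_a-\delta_0\|$ we have $D_a-D_0\ge x_a^2/2-\omega x_a$ on this set. The right side $c'$ of (2.6) therefore satisfies

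$$\|c'-\delta_0\|\le\sum_{a\ne0}\frac{\zeta_a}{\zeta_0}x_a\le r\max_{x\ge0}xe^{-x^2/2+\omega x}\le\tfrac1{16}\big(e^{-1/2}+\omega\big)e^{\omega^2/2}<0.041<\omega.$$

Brouwer's theorem gives a solution of (2.6) with $D_0\le\omega^2/2$. For this solution the left side of (2.17) is at most

$$\frac{\sqrt e}{24}+\frac{e^{\omega^2/2}}{16}<0.132=0.99\cdot\frac2{15}.\qquad∎$$

In energy units, (b) applies as soon as one pure state lies below every other by $kT\ln[16(|\mathcal A|-1)]$ per site. The domain thus comes within a fixed multiple of $kT$ of the zero-temperature coexistence surfaces, however strong or long-ranged the interaction is.

### 2.4. Metric alloys

Take $c^0=\delta_0$ and put $\xi_a=y_a/y_0$. Then $U_{ij}(a,0)=0$ and

$$U_{ij}(a,b)=W_{ij}(0,a)+W_{ij}(0,b)-W_{ij}(a,b),\qquad D_a=\sum_jW_{ij}(0,a),\qquad\frac{\zeta_a}{\zeta_0}=\xi_ae^{-D_a}.\tag{2.18}$$

**Theorem 3.** Let the alloy be metric, and take $\zeta_{i0}=1$ and $\zeta_{ia}=\xi_{ia}e^{-D_a}$ for $a\neq0$. Then $Z_\Lambda(1)\ne0$ whenever $\sum_{a\ne0}|\xi_{ia}|<1$ at every site. In particular, all points with $r<1$ are regular. The binodal and the spinodal therefore lie in the region

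$$y_a\le\sum_{b\ne a}y_b\quad\text{for all }a.\tag{2.19}$$

*Proof.* An affine function $\ell_0+\sum_a\ell_a\xi_a$ has no zero in the ball $\sum_a|\xi_a|<1$ exactly when $\ell_0\ne0$ and $|\ell_a|\le|\ell_0|$ for all $a$. This is also the condition for it to have no zero on any of the coordinate unit discs.

The function $Z_\Lambda$ is affine in the vector $(\xi_{ia})_a$ of each site. Applying the observation to one site after another, we may assume that each site $i$ has at most one nonzero entry $\xi_{ia_i}$.

Then $Z_\Lambda$ describes a one-sort lattice gas with couplings $U_{ij}=U_{ij}(a_i,a_j)$. The triangle inequalities give $0\le U_{ij}\le2W_{ij}(0,a_i)$. The Lee–Yang theorem [3] states that for $U_{ij}\ge0$

$$\sum_{X\subset\Lambda}\ \prod_{i\in X}\lambda_i\ \exp\sum_{i<j\in X}U_{ij}\ne0\qquad\text{if all }|\lambda_i|<\exp\Big(-\tfrac12\sum_{j\in\Lambda}U_{ij}\Big).$$

Our fugacities satisfy this condition, since $|\lambda_i|<e^{-D_{a_i}}$ and $D_{a_i}\ge\frac12\sum_jU_{ij}$. Regularity follows for any $s_0<(1-r)/(1+r)$. ∎

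**Theorem 4.** Let $d\ge2$, and let positive numbers satisfy $\max_{a\ne0}y_a<y_0<\sum_{a\ne0}y_a$. Then some nearest-neighbour metric alloy with these pure-state factors has coexisting phases of different composition. Hence, for three or more states, (2.19) is exactly the closure of the set where separation can occur in a metric alloy.

*Proof.* We use the method of Kotecký and Shlosman [15]. Normalize $y_0=1$, so that $m:=\max_{a\neq0}y_a<1<r$. Fix $k_1>0$ with $m+re^{-k_1}<1$. Take a non-magnetic alloy with $u=-W$, where $W(0,a)=K$ and $W(a,b)=k$ for distinct $a,b\ne0$. For $0\le k\le k_1\le K$ it is metric.

Work on a torus of even side with $N$ sites. The measure is reflection positive in planes through sites. For a reflection-symmetric event $B$ on a unit cube, let $\mathfrak z(B)^N$ be the probability that $B$ occurs on all cubes. The chessboard estimate [11] bounds the probability of events $B_1,\dots,B_n$ on distinct cubes by $\prod_s\mathfrak z(B_s)$.

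Call a cube *host* if all its sites are in state $0$, *solute* if none is, and *mixed* otherwise. If all cubes are mixed, at least $N/2^{d-1}$ bonds have energy $K$. Since the partition function is at least 1,

$$\mathfrak z(\text{mixed})\le(1+r)e^{-K/2^{d-1}}.$$

Host and solute cubes cannot touch. The Peierls argument therefore gives $\mathbb P(a_i=0,\,a_j\ne0)\le\epsilon$ uniformly in $i,j,k,N$, where $\epsilon\to0$ as $K\to\infty$. We also take $\epsilon\ge\mathfrak z(\text{mixed})$.

At $k=0$ the partition function is at least $r^N$, so $\mathfrak z(\text{host})\le1/r$. At $k=k_1$, keeping only the bonds of a spanning tree gives $\mathfrak z(\text{solute})^N\le r(m+re^{-k_1})^{N-1}$.

Suppose that $p(1)$ is differentiable in $g(0)$ for all $k\in[0,k_1]$. By convexity, its derivative $c_0(k)$ is continuous, and the fraction of sites in state $0$ converges in probability to $c_0(k)$. The estimates above give

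$$c_0(k)\big(1-c_0(k)\big)\le\epsilon,\qquad c_0(0)\le\frac1r+\epsilon,\qquad1-c_0(k_1)\le m+re^{-k_1}+\epsilon.$$

For large $K$, the first inequality confines $c_0$ to small neighbourhoods of 0 and 1. The other two put $c_0(0)$ near 0 and $c_0(k_1)$ near 1. This contradicts continuity. So differentiability fails for some $k$, and two translation-invariant Gibbs states have different $c_0$. ∎

## 3. Results for particular models

A hat denotes the sum of an interaction over the lattice, for example $\hat{\mathcal I}_{11}=\sum_j\mathcal I_{11}(i-j)$.

### 3.1. Ising model

Let $M=1$, $S=\pm1$ and $\mathcal I_{11}\ge0$. Then $r=e^{-2|h|}$, and Theorem 3 reduces to the Lee–Yang theorem. Theorem 2 adds that the series about the molecular field converges for

$$|h|\ge\ln4,\tag{3.1}$$

at every temperature and for every range. Recall that $h$ is measured in units of $kT$. Transitions occur at $r=1$, so no constant in Theorem 2 could exceed 1.

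For $S=0,\pm1$ with the single-site term $hS-\Delta S^2$, the model is clustering but not metric. Its points are regular whenever

$$\Delta>\tfrac12\hat{\mathcal I}_{11}+\ln(15\cosh h).\tag{3.2}$$

The ground-state transition is at $\Delta=\frac12\hat{\mathcal I}_{11}+|h|$.

### 3.2. Binary alloy

Let both components carry spins $\pm1$. As in [1], put

$$4\mathcal I=V_{11}+V_{22}-2V_{12},\qquad\Gamma_0=\tfrac12(\varepsilon_1-\varepsilon_2)+\tfrac14(\hat V_{11}-\hat V_{22}).$$

With $\gamma=\Gamma_0+\frac14(\hat{\mathcal I}_{11}-\hat{\mathcal I}_{22})$ we have $y_{1S}/y_{2S'}=\exp(2\gamma+h_1S-h_2S')$. The mixing energies are

$$W(\alpha+,\alpha-)=2\mathcal I_{\alpha\alpha},\qquad W(1S,2S')=2\mathcal I+\tfrac12(\mathcal I_{11}+\mathcal I_{22})-\mathcal I_{12}SS'.$$

The alloy is therefore metric exactly when, at every distance,

$$|\mathcal I_{12}|\le\min(\mathcal I_{11},\mathcal I_{22}),\qquad4\mathcal I\ge|\mathcal I_{11}-\mathcal I_{22}|.$$

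By (2.19), at all temperatures its binodal and spinodal then lie in the strip

$$\frac{\sinh|h_2|}{\cosh h_1}\le e^{2\gamma}\le\frac{\cosh h_2}{\sinh|h_1|}.\tag{3.3}$$

For $\mathcal I_{11}=\mathcal I_{22}$ and $h_1=h_2=h$, the binodal is placed at $\Gamma_0=0$ in [1] by a symmetry argument. Symmetry alone does not exclude further branches that are mirror images of each other. Inequality (3.3) confines every branch to

$$|\Gamma_0|\le\tfrac12\ln\coth|h|.\tag{3.4}$$

The alloy is clustering if $\mathcal I,\mathcal I_{11},\mathcal I_{22}\ge0$ and $\mathcal I_{12}^2\le\mathcal I_{11}\mathcal I_{22}$. In zero field, take $\mathcal A_0=\{1+,1-\}$ and $c^0$ uniform on $\mathcal A_0$. Then (2.16) gives convergence and regularity for

$$\sqrt{e\,\hat{\mathcal I}_{11}}+\exp\big(\tfrac12\hat{\mathcal I}_{11}-2\gamma\big)<\tfrac2{15}.\tag{3.5}$$

This needs very weak exchange in the majority component. It puts no limit on the chemical interaction or on the exchange between impurities.

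If component 2 is non-magnetic and plays the role of state $0$, then $r=2e^{2\gamma}\cosh h_1$. For $\mathcal I,\mathcal I_{11}\ge0$, all points with $r<2/15$ are regular. If $4\mathcal I\ge\mathcal I_{11}\ge0$, this extends to $r<1$. Both statements include zero field.

### 3.3. Lattice gas

Regard state $0$ as a vacancy and use (2.18). Put $R=1$ for metric interactions and $R=2/15$ for clustering ones.

Multiply all fugacities by $\lambda$. Then $Z_\Lambda$ is a polynomial in $\lambda$ of degree at most $|\Lambda|$, with no zeros in $|\lambda|<R/r$. Hence the term of order $n$ in the Mayer series of the pressure is at most $(r/R)^n/n$ in modulus. The series converges for $r<R$, with no factor $\hat C$. In the clustering case this includes long-range repulsion between different sorts, such as that between opposite spins.

The result can also be stated in terms of concentrations. Let a translation-invariant Gibbs state have populations $c_a$. Its single-site conditional probabilities give

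$$c_a=\xi_ae^{-D_a}\Big\langle\mathbf 1_{\{a_i=0\}}\exp\sum_jU_{ij}(a,a_j)\Big\rangle.$$

Put $Q_{ab}=\sum_j\max(-U_{ij}(a,b),0)$. Jensen's inequality and the bound $\mathbb P(a_j=b\mid a_i=0)\le c_b/c_0$ yield

$$r\le\sum_{a\ne0}\frac{c_a}{c_0}\exp\Big(D_a+\sum_{b\ne0}Q_{ab}\frac{c_b}{c_0}\Big).\tag{3.6}$$

Every point of a tie line is the composition of a translation-invariant Gibbs state at a non-regular point. Thus every composition for which the right side of (3.6) is below $R$ lies outside the miscibility gap. For metric alloys $Q=0$, and the condition is simply

$$\sum_{a\ne0}c_ae^{D_a}<c_0.$$

## 4. Conclusions

For clustering $M$-component annealed alloys, the series underlying MFA, GFA and TTA converges in a domain that is independent of the temperature, the range, the dimension and $M$. The remainder obeys the explicit bound (2.14). In this domain the system has a single composition and summable pair correlations. For metric alloys, the region (2.19) is the best possible bound on the binodal in terms of the pure-state factors.

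The results have three limitations. We do not claim that $2/15$ and $1/16$ are optimal. The rate $\tau$ in (2.14), unlike the domain, depends on the temperature. Finally, the theorems do not cover the critical region, including a magnetic host near its Curie point in zero field.

## References

1. S.I. Sorokov, R.R. Levitskii, T.M. Verkholyak, preprint ICMP-96-26E, arXiv:cond-mat/9702006.
2. G. Horwitz, H.B. Callen, Phys. Rev. **124**, 1757 (1961); F. Englert, Phys. Rev. **129**, 567 (1963).
3. T.D. Lee, C.N. Yang, Phys. Rev. **87**, 410 (1952); D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, 1969), Sec. 5.1.
4. D. Ruelle, Phys. Rev. Lett. **26**, 303 (1971).
5. E.H. Lieb, A.D. Sokal, Commun. Math. Phys. **80**, 153 (1981).
6. Y. Sun, *A multicomponent Lee–Yang theorem*, arXiv:2612.50609.
7. M. Biskup, C. Borgs, J.T. Chayes, L.J. Kleinwaks, R. Kotecký, arXiv:math-ph/0004003 and math-ph/0304007.
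8. A. Procacci, S.A. Yuhjtman, Lett. Math. Phys. **107**, 31 (2017).
9. D. Ueltschi, *An improved tree-graph bound*, arXiv:1705.05353.
10. A. Barvinok, *On the dependence of the zero-free region of a partition function on the external field*, arXiv:2608.03687.
11. S. Friedli, Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge University Press, 2017), Chs. 6 and 10.
12. I. Benjamini, R. Lyons, Y. Peres, O. Schramm, Geom. Funct. Anal. **9**, 29 (1999).
13. C.M. Fortuin, P.W. Kasteleyn, Physica **57**, 536 (1972).
14. C. Gruber, H. Kunz, Commun. Math. Phys. **22**, 133 (1971). For the inductive form, see R. Bissacot, R. Fernández, A. Procacci, J. Stat. Phys. **139**, 598 (2010).
15. R. Kotecký, S.B. Shlosman, Commun. Math. Phys. **83**, 493 (1982).
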